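\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\def\e{\varepsilon}
\def\d{\delta}
\def\G{\Gamma}
\def\pd{\partial}
\newcommand{\R}{\mathbb R}

\begin{document}
\title{The optimal rate in the vanishing viscosity limit for Hamilton-Jacobi equations on networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the viscous approximation, with Kirchhoff conditions at the vertices, of a time-dependent Hamilton-Jacobi equation on a network. The Hamiltonians need not be convex and need not match at the vertices. We prove that the error is $O(\e^{1/3})$, improving the known bound $O(\e^{1/7})$. We also prove that the exponent $1/3$ is optimal, even for two edges and Hamiltonians depending only on the gradient. Hence the classical rate $\e^{1/2}$, which holds for the stationary problem, fails for the Cauchy problem.
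\end{abstract}
\begin{description}
\item[MSC 2020:] 35R02, 35F21, 35D40, 35B25.
\item[Keywords:] Vanishing viscosity, network, Hamilton-Jacobi equation, Kirchhoff condition, optimal rate, monotone rearrangement.
\end{description}

\section{Introduction}
Hamilton-Jacobi equations on networks model shortest paths, constrained control problems and traffic on systems of roads. The simplest network, two segments with a common endpoint, already describes a one-dimensional equation whose Hamiltonian jumps at an interface.

Several notions of viscosity solution have been proposed for these equations (see \cite{acct,im,sc} and the monograph \cite{bc}). The vanishing viscosity method with Kirchhoff conditions was studied by Camilli, Marchi and Schieborn \cite{cms}. They considered stationary equations whose Hamiltonians, at the vertices, agree with each other and are nondecreasing functions of $|p|$. They showed that uniform limits of equi-Lipschitz viscous solutions are solutions in the sense of \cite{sc}. Lions and Souganidis \cite{ls1,ls2} then proved convergence on a junction for general coercive Hamiltonians, also for the Cauchy problem. For related results see Imbert and Nguyen \cite{in} and Barles, Ley and Topp \cite{blt}.

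Less is known about the speed of convergence. In Euclidean space the error is $O(\e^{1/2})$, see Crandall and Lions \cite{cl}. On a junction, Morfe \cite{m} obtained the same bound for the stationary problem, but only $O(\e^{1/7})$ for the Cauchy problem. To our knowledge this is the best available estimate for general Hamiltonians. For numerical schemes with quasi-convex Hamiltonians see \cite{gk}.

Here we determine the optimal rate for the Cauchy problem. On any finite network, for locally Lipschitz Hamiltonians and equi-Lipschitz viscous solutions, we prove
\begin{equation}\label{rate}
\|u_\e-u\|\le C\e^{1/3}
\end{equation}
in the supremum norm (Theorem \ref{T:main} and Corollary \ref{C:main}). No convexity, symmetry or compatibility at the vertices is assumed. We also show that $\e^{1/3}$ cannot be replaced by any function which is $o(\e^{1/3})$ (Theorem \ref{T:sharp}).

The first step towards \eqref{rate} is a mean value inequality for $u_1(t,O)-u_2(s,O)$, where $u_1,u_2$ are a sub- and a supersolution and $O$ is a vertex. As in \cite{ls1,m}, the Kirchhoff condition selects an edge and a slope with which to tilt the usual doubling of variables.

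The second step, which is the main novelty, concerns the delay $t-s$. Instead of penalizing it, we maximize over probability measures in the $(t,s)$ plane and constrain the law of $t-s$ in the convex order. Since the function above has separated variables, these measures can be rearranged monotonically at no cost.

The last step is a counterexample. A wave arriving along one edge switches the slope at the vertex periodically. On the other edge, the viscous and the inviscid equations average this signal differently. The mechanism is akin to the traffic lights of \cite{gim}, but here the equation is autonomous.

Section \ref{s2} fixes notations and assumptions. Section \ref{s3} deals with the viscous problem, and Section \ref{s4} with the estimate at a vertex. In Section \ref{s5} we prove \eqref{rate}, return to the stationary problem of \cite{cms} and give the counterexample. Two lemmas are proved in Appendix \ref{app}.

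\section{Notations and preliminary definitions}\label{s2}
\subsection{Networks and function spaces}
A network $\G$ is a finite connected graph with vertices $v_i$, $i\in I$, and edges $e_j$, $j\in J$. Each closed edge has two distinct endpoints and is identified with an interval $[0,l_j]$. We write $j\in Inc_i$ if $e_j$ is incident to $v_i$. The vertices are divided into boundary vertices ($i\in I_B$) and transition vertices ($i\in I_T$). We allow $I_B=\emptyset$, and a transition vertex may have a single incident edge.

Derivatives along an edge are denoted by $\pd u$ and $\pd^2u$, while $\pd_ju(v_i)$ is the derivative at $v_i$ in the direction entering $e_j$. Given weights $\beta_{ij}>0$, we set
\[S^i_\beta u:=\sum_{j\in Inc_i}\beta_{ij}\,\pd_ju(v_i).\]
When we work near a vertex, we parametrize the incident edges by the distance from it. None of our assumptions depends on the orientation.

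We call $u\in C([0,T]\times\G)$ \emph{regular} if $\pd_tu$, $\pd u$, $\pd^2u$ are continuous on $(0,T]\times\bar e_j$ for every $j$. We write $\|\cdot\|$ for the supremum norm and $y^\pm:=\max\{\pm y,0\}$.

\subsection{Viscosity solutions}
For the Hamiltonians $H^j:[0,T]\times[0,l_j]\times\R\times\R\to\R$ we consider the conditions
\begin{align}
&H^j\text{ is Lipschitz continuous on bounded sets};\label{H1}\\
&H^j(t,x,\cdot,p)\text{ is nondecreasing};\label{H2}\\
&H^j(t,x,r,p)\to+\infty\text{ as }|p|\to\infty,\text{ uniformly for bounded }r;\label{H3}\\
&|H^j(t,x,r,p)-H^j(s,x,r,p)|\le C_R|t-s|\quad\text{for }|r|\le R,\ p\in\R.\label{H4}
\end{align}
The error estimate uses only \eqref{H1}. The other conditions provide solutions and Lipschitz bounds. The viscous problem is
\begin{equation}\label{HJe}
\begin{cases}
\pd_tu-\e\pd^2u+H^j(t,x,u,\pd u)=0&\text{in }(0,T]\times e_j,\ j\in J,\\
S^i_\beta u=0&\text{for }t\in(0,T],\ i\in I_T,
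\end{cases}
\end{equation}
with prescribed values at $t=0$ and at the boundary vertices. The limit problem is understood as in \cite{ls2}.

\begin{Definition}\label{D:visc}
A continuous function $u$ is a subsolution of \eqref{HJe} with $\e=0$ if it is a viscosity subsolution inside each edge and the following holds. If $\phi$ is continuous, smooth on each closed edge, and $u-\phi$ has a local maximum at $(t,v_i)$ with $0<t<T$, $i\in I_T$, then at that point
\[\min\Big\{-S^i_\beta\phi,\ \min_{j\in Inc_i}\big[\pd_t\phi+H^j(t,v_i,u,\pd_j\phi)\big]\Big\}\le0.\]
For supersolutions, maxima and minima are exchanged and the inequality is reversed. A solution is both a sub- and a supersolution.
\end{Definition}
On a junction with coercive Hamiltonians the solution is unique \cite{ls2}. Our proofs do not use this fact.

\section{The viscous equation on networks}\label{s3}
The results of this section are standard; we record them in the form we need.

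\begin{Lemma}\label{L:comp}
Assume \eqref{H1}--\eqref{H2} and $\e>0$. Let $u_1,u_2$ be a regular sub- and supersolution on the edges, one of them with bounded gradient, and let $S^i_\beta u_1\ge0\ge S^i_\beta u_2$ for $i\in I_T$. If $u_1\le u_2$ at $t=0$ and at the boundary vertices, then $u_1\le u_2$. The same holds if, on each edge, $u_1$ is a finite maximum of regular subsolutions or $u_2$ is a finite minimum of regular supersolutions.
\end{Lemma}
\begin{proof}
Let $\varphi:=x(l_j-x)$ on $e_j$. Suppose that, for a small $\iota>0$, the function $u_1-u_2+\iota\varphi-C\iota t$ has a maximum greater than $\iota\|\varphi\|$. At the maximum point $u_1>u_2$, so $t>0$ and the point is not a boundary vertex. It is not a transition vertex either, because $S^i_\beta\varphi>0$. Inside an edge, the equations for the functions which are active at that point give $C\iota\le2\e\iota+\mathrm{Lip}(H)\|\pd\varphi\|\iota$. This is false for large $C$. Let $\iota\to0$.
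\end{proof}

\begin{Proposition}\label{P:ex}
Assume \eqref{H1}--\eqref{H4}, $I_B=\emptyset$, and let $u_0$ be Lipschitz continuous. There is $L$ such that, for each $\e\in(0,1]$, problem \eqref{HJe} has a regular solution $u_\e$ with $\|u_\e(0,\cdot)-u_0\|\le L\e$ and
\begin{equation}\label{Lip}
|u_\e|,\ |\pd_tu_\e|,\ |\pd u_\e|\le L.
\end{equation}
\end{Proposition}
\begin{proof}
Mollify $u_0$ at scale $\e$ and modify it within distance $O(\e)$ of the vertices. This gives $u_0^\e$, smooth on each closed edge, with $\|u_0^\e-u_0\|\le C\e$ and $|\pd u_0^\e|+\e|\pd^2u_0^\e|\le C$, such that at each vertex
\[u_0^\e=u_0,\qquad\pd_ju_0^\e=0,\qquad\e\pd^2u_0^\e=H^j(0,v_i,u_0(v_i),0).\]
Truncate $H^j$ by projecting $r$ onto $[-R,R]$ and $p$ onto $[-R',R']$, with $R,R'$ large.

We use the linear theory of \cite{vb}. Let $f$ be of class $C^{\alpha/2,\alpha}$ on each closed edge, with $f(0,\cdot)+\e\pd^2u_0^\e=0$ at the vertices. Then the equation $\pd_tu-\e\pd^2u=f$, with Kirchhoff conditions and datum $u_0^\e$, has a unique solution of class $C^{1+\alpha/2,2+\alpha}$ on each closed edge, and $\|u\|_{2+\alpha}\le C_\e(1+\|f\|_\alpha)$. Apply this to $f=-H^j(t,x,z,\pd z)$, where $z(0,\cdot)=u_0^\e$. The truncated Hamiltonians are bounded and Lipschitz. By the maximum principle and interpolation, $z\mapsto u$ preserves a set of the form $\{\|z\|\le R_1,\ \|z\|_{2+\alpha}\le R_2\}$. Schauder's theorem, for the norm $\|z\|+\|\pd z\|$, gives a fixed point $u$.

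By Lemma \ref{L:comp}, $|u|\le\|u_0^\e\|+T\|H(\cdot,\cdot,0,0)\|$, and we take $R$ larger than this bound. The same lemma gives $|u-u_0^\e|\le Ct$. Comparing $u$ with its time translates and using \eqref{H4}, we get $|\pd_tu|\le C$. These constants do not depend on $\e$ or $R'$.

For the gradient we argue as in \cite[Section 4]{cms}. By \eqref{H3} there is $M$ such that, if $R'\ge M$, then $\pd^2u>0$ wherever $|\pd u|\ge M$. So a slope larger than $M$ in some direction keeps increasing in that direction up to the end of the edge. It follows that $\pd_ju(v_i)\le\max\{M,2R/l_j\}$. The Kirchhoff condition then bounds $\pd_ju(v_i)$ from below, and this in turn bounds $|\pd u|$ inside the edges. For $R'$ large the truncation is inactive.
\end{proof}

By Lemma \ref{L:comp}, a regular solution with initial value exactly $u_0$ lies within $L\e$ of $u_\e$. Hence the smoothing of the datum affects none of the rates below.

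\section{A priori estimates at a vertex}\label{s4}
In this section $\G$ is a star with center $O$ and edges $[0,l]$, and $T\le1$. We set $\d:=\e^{1/3}$. The functions $G^j(t,x,p)$ are $\Lambda$-Lipschitz in $t$ and in $x$, for every $p$. The functions $u_1,u_2$ are regular and $L$-Lipschitz in $t$ and in $x$, where $L\ge2$ and $2L\d\le1$. They satisfy, on each edge,
\begin{equation}\label{ineq}
\begin{aligned}
\pd_tu_1+G^j(t,x,\pd u_1)&\le\e(\pd^2u_1)^+-3(1+\Lambda)\d,\\
\pd_tu_2+G^j(t,x,\pd u_2)&\ge-\e(\pd^2u_2)^-,
\end{aligned}
\end{equation}
and moreover
\begin{equation}\label{bc}
S_\beta u_1>0\ge S_\beta u_2\ \text{ at $O$ for $t>0$},\qquad u_1\le u_2\ \text{ for $t=0$ and for $x=l$}.
\end{equation}

\begin{Proposition}\label{P:star}
There is $C$, depending only on $L$, such that $u_1(t,O)\le u_2(t,O)+C\d$ for all $t\in[0,T]$.
\end{Proposition}

We shall use twice the following consequence of \eqref{ineq}. Let $t,s>0$, $|t-s|\le2\d$, and let $x,y$ be interior points of an edge with $|x-y|\le2L\d^2\le\d$. If $\pd u_1(t,x)=\pd u_2(s,y)$, $\pd^2u_1(t,x)\le\d^{-2}$ and $\pd^2u_2(s,y)\ge-\d^{-2}$, then
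\begin{equation}\label{strict}
\pd_tu_1(t,x)-\pd_tu_2(s,y)\le2\d+3\Lambda\d-3(1+\Lambda)\d<0.
\end{equation}
The first lemma concerns a single edge and does not use \eqref{bc}.

\begin{Lemma}\label{L:edge}
Let $|t-s|\le2\d$ and $z\in[0,l]$. There are $\sigma\in[0,\min\{t,s\}]$ and $z'\in[0,l]$, with $z'\in\{0,l\}$ or $\sigma=\min\{t,s\}$, such that
\[u_1(t,z)-u_2(s,z)\le u_1(t-\sigma,z')-u_2(s-\sigma,z')+L^2\d^2.\]
\end{Lemma}
\begin{proof}
Maximize $u_1(t-\sigma,x)-u_2(s-\sigma,y)-(x-y)^2/(2\d^2)$ with respect to $(\sigma,x,y)$. If $x,y\in(0,l)$ and $\sigma<\min\{t,s\}$ at a maximum point, then $\pd_tu_1\ge\pd_tu_2$, against \eqref{strict}. Hence we can take $z'=x$ or $z'=y$, and use $L|x-y|-(x-y)^2/(2\d^2)\le L^2\d^2$.
\end{proof}

Subtracting a constant from both functions, we may assume $u_2(0,O)=0$. For $t\ge0$ let $g_k(t):=u_k(t,O)$. We extend these functions continuously to $[-3,T]$, taking $g_2=0$ on $[-3,0]$, $g_1=2L\d$ on $[-3,-1]$ and $g_1$ affine on $[-1,0]$. Set
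\[w(t,s):=g_1(t)-g_2(s),\qquad\tau(t,s):=t-s,\qquad D:=3L^2\d^2.\]
Since $g_1(0)\le0$, we have
\begin{equation}\label{early}
w(t,s)\le2L\d+L(t^++s^+).
\end{equation}
The next lemma is the mean value inequality.

\begin{Lemma}\label{L:mean}
Let $P=(t_0,s_0)\in(\d,T]^2$, $|\tau(P)|\le\d$ and $0<h\le\d$. There is a finitely supported probability measure $\kappa$ on
\[\mathcal Q:=\big\{(t,s)\in[-2,t_0]\times[-2,s_0]:\ \max\{t_0-t,s_0-s\}\ge h,\ |t-s-\tau(P)|\le h\big\}\]
such that
\[\int\tau\,d\kappa=\tau(P),\qquad\int w\,d\kappa\ge w(P)-D.\]
\end{Lemma}
\begin{proof}
\emph{Step 1.} We claim that for every $a\in\R$ there is $Q\in\mathcal Q$ with
\begin{equation}\label{tilt}
w(Q)-a\tau(Q)\ge w(P)-a\tau(P)-D.
\end{equation}
Let $t^*$ maximize $g_1(t)-at$ on $[t_0-h,t_0]$, and let $s^*$ minimize $g_2(s)-as$ on $[s_0-h,s_0]$. By \eqref{bc} there are $j$ and $p\in[-L,L]$ such that
\[\pd_ju_1(t^*,O)>p>\pd_ju_2(s^*,O).\]
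On the edge $e_j$, maximize
\[\Phi(t,s,x,y):=u_1(t,x)-u_2(s,y)-a(t-s)-p(x-y)-\frac{(x-y)^2}{2\d^2}\]
over $[t_0-h,t_0]\times[s_0-h,s_0]\times[0,l]^2$. The maximum is at least $w(P)-a\tau(P)$. Let $(t,s,x,y)$ be a maximum point.

If $x=0$, then $(t^*,s,0,y)$ is a maximum point too. But there
\[\pd_x\Phi=\pd_ju_1(t^*,O)-p+y/\d^2>0,\]
which is impossible. In the same way, using $s^*$, we exclude $y=0$. If $x,y<l$, $t>t_0-h$ and $s>s_0-h$, then $\pd_tu_1\ge a\ge\pd_tu_2$ and $|x-y|=\d^2|\pd u_1-p|\le2L\d^2$. This contradicts \eqref{strict}.

So, with $z:=\max\{x,y\}$, either $z=l$ or $\max\{t_0-t,s_0-s\}=h$. Since $2L|x-y|-(x-y)^2/(2\d^2)\le2L^2\d^2$, we also have
\[u_1(t,z)-u_2(s,z)-a(t-s)\ge w(P)-a\tau(P)-2L^2\d^2.\]
If $z<l$, apply Lemma \ref{L:edge}. When it gives $z'=0$, the point $Q=(t-\sigma,s-\sigma)$ belongs to $\mathcal Q$ and satisfies \eqref{tilt}. In the remaining cases we have $z=l$, $z'=l$ or $\sigma=\min\{t,s\}$. Then \eqref{bc} and $|t-s|\le2\d$ give
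\[u_1(t,z)-u_2(s,z)\le2L\d+L^2\d^2.\]
In these cases we take $Q=(-\frac32,-\frac32-t+s)\in\mathcal Q$, for which $w(Q)=2L\d$ and $\tau(Q)=t-s$.

\emph{Step 2.} The convex hull of $\{(\tau(Q),w(Q)):Q\in\mathcal Q\}$ is compact. It meets the vertical line $\{\tau(P)\}\times\R$, because $P-(h,h)\in\mathcal Q$. If it missed the half-line $\{\tau(P)\}\times[w(P)-D,\infty)$, a nonvertical line would strictly separate the two sets, against \eqref{tilt}. A point of the intersection provides $\kappa$.
\end{proof}

The last lemma involves no differential equation. It is proved in Appendix \ref{app}.

\begin{Lemma}\label{L:rearr}
Let $g_1,g_2$ be Lipschitz functions on $[-3,T]$, with $T\le1$, and let $w(t,s)=g_1(t)-g_2(s)$, $0<\d\le1/4$, $D>0$. Assume that the conclusion of Lemma \ref{L:mean} holds for all $P$ and $h$ as in that lemma. Then
\[w(t,t)\le\max_{t',s'\le3\d}w(t',s')+1600\,D/\d\qquad\text{for all }t\in[0,T].\]
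\end{Lemma}

\begin{proof}[Proof of Proposition \ref{P:star}]
Lemmas \ref{L:mean}, \ref{L:rearr} and inequality \eqref{early} give $w(t,t)\le(8L+4800L^2)\d$.
\end{proof}

\section{The vanishing viscosity limit}\label{s5}
\begin{Theorem}\label{T:main}
Assume \eqref{H1} and let $0<\e_1,\e_2\le\e\le1$. For $k=1,2$, let $u_k$ be a regular solution of \eqref{HJe} with viscosity $\e_k$ which satisfies \eqref{Lip}. Assume $u_1=u_2$ at the boundary vertices. Then
\[\|u_1-u_2\|\le C\big(\|u_1(0,\cdot)-u_2(0,\cdot)\|+\e^{1/3}\big).\]
The constant $C$ depends only on $T$, $L$, $\min_jl_j$ and the Lipschitz constants of the $H^j$ for $|r|,|p|\le L$.
\end{Theorem}
\begin{proof}
Since $|u_1-u_2|\le2L$, we may assume that $\d=\e^{1/3}$ is small. We first work on $[0,t_*]$, with $t_*\le1$ to be chosen, and set
\[E_0:=\|u_1(0,\cdot)-u_2(0,\cdot)\|,\qquad E:=\sup_{[0,t_*]\times\G}|u_1-u_2|.\]
Let $\bar p$ be the projection of $p$ onto $[-L,L]$. Let $\Lambda$ bound the Lipschitz constants of $H^j$ for $|r|,|p|\le L$, and those of $(t,x,p)\mapsto H^j(t,x,u_k(t,x),\bar p)$. Define
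\[G^j(t,x,p):=H^j(t,x,u_1(t,x),\bar p)+\Lambda E.\]
Then $u_2$ satisfies the second inequality in \eqref{ineq}, and $\pd_tu_1+G^j(t,x,\pd u_1)=\e_1\pd^2u_1+\Lambda E$.

\emph{Step 1: estimate at the vertices.} Let $i\in I_T$ and $l:=\min_jl_j$. On the star with center $v_i$ and radius $l$, put
\[\tilde u_1:=u_1-E_0-Ex^2/l^2-\d(l-x)-C_1(E+\d)t.\]
The pair $(\tilde u_1,u_2)$ satisfies \eqref{bc}, and
\[\pd_t\tilde u_1+G^j(t,x,\pd\tilde u_1)\le\e(\pd^2\tilde u_1)^++\frac{2E}{l^2}+\Lambda\Big(E+\frac{2E}l+\d\Big)-C_1(E+\d).\]
So \eqref{ineq} holds for a suitable $C_1=C_1(\Lambda,l)$. As $E\le2L$, the Lipschitz constant of $\tilde u_1$ is bounded in terms of $L,\Lambda,l$. Proposition \ref{P:star} yields
\[u_1(t,v_i)-u_2(t,v_i)\le E_0+C_1(E+\d)t_*+C\d.\]
This bound is trivial for $i\in I_B$.

\emph{Step 2: estimate on the edges.} On a whole edge, the functions $u_1-C_1(E+\d)t$ and $u_2$ satisfy \eqref{ineq}. Lemma \ref{L:edge} with $s=t$ and Step 1 give $u_1-u_2\le E_0+2C_1(E+\d)t_*+C\d$. We can exchange $u_1$ and $u_2$, so $E$ obeys the same bound. For $t_*=\min\{1,T,1/(4C_1)\}$ we obtain $E\le2E_0+C\d$. Repeating the argument on consecutive time intervals, we reach $T$.
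\end{proof}

\begin{Corollary}\label{C:main}
Assume \eqref{H1}. Let $u_\e$, $0<\e\le1$, be regular solutions of \eqref{HJe} which satisfy \eqref{Lip}, have the same boundary values, and are such that $\|u_\e(0,\cdot)-u_0\|\le L\e^{1/3}$. Then $u_\e$ converges to a solution $u$ in the sense of Definition \ref{D:visc}, and
\[\|u_\e-u\|\le C\e^{1/3}.\]
In particular, under \eqref{H1}--\eqref{H4} and for $I_B=\emptyset$, this holds for every Lipschitz datum $u_0$.
\end{Corollary}
\begin{proof}
By Theorem \ref{T:main} the family is Cauchy as $\e\to0$, and letting $\e_2\to0$ gives the estimate. Inside the edges $u$ is a solution by the usual stability argument. Let $u-\phi$ have a strict local maximum at $(t,v_i)$, with $S^i_\beta\phi<0$ there. The nearby maximum points of $u_\e-\phi$ do not lie on $v_i$, since this would force $S^i_\beta\phi\ge S^i_\beta u_\e=0$. Along a subsequence they lie in one edge $e_j$, and in the limit $\pd_t\phi+H^j\le0$. The supersolution property is symmetric. The last assertion follows from Proposition \ref{P:ex}.
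\end{proof}

\begin{Remark}
The proof of Theorem \ref{T:main} is local, and its constant does not depend on the number of edges. It therefore covers the junction of half-lines considered in \cite{m}: cut each half-line into unit segments. In that case the bounds on $H^j$ must be uniform in $x$ and, if $H^j$ does not depend on $r$, only $u_1-u_2$ needs to be bounded, rather than $u_1$ and $u_2$.
\end{Remark}

\subsection{The stationary problem}
For the stationary equation of \cite{cms} the rate is better. Case (a) below is, on a junction, Theorem 1 of \cite{m}, and our proof is a variant of the one given there. Case (b), with $\psi=0$, covers the eikonal example of \cite{cms}.

\begin{Proposition}\label{P:stat}
In Theorem \ref{T:main}, let $H^j$, $u_1$, $u_2$ be independent of $t$. Assume \eqref{H2} and, for some $\gamma>0$, one of the following:
\begin{itemize}
\item[(a)] $r\mapsto H^j(x,r,p)-\gamma r$ is nondecreasing;
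\item[(b)] $H^j$ is convex in $(r,p)$, and there is a regular function $\psi(x)$, not exceeding the boundary data, with $H^j(x,\psi,\pd\psi)\le-\gamma$ and $S^i_\beta\psi\ge0$ for $i\in I_T$.
\end{itemize}
Then $\|u_1-u_2\|\le C\e^{1/2}$.
\end{Proposition}
\begin{proof}
Let $\rho:=\e^{1/2}$ be small and $K$ large. Set $z:=u_1-K\rho/\gamma$ in case (a), and $z:=u_1+(2K\rho/\gamma)(\psi-u_1)$ in case (b). Then $H^j(x,z,\pd z)\le\e_1\pd^2z-K\rho$, $S^i_\beta z\ge0$, and $z\le u_2$ at the boundary vertices. Enlarging $L$ independently of $K$, we have $|z|,|\pd z|\le L$. On an edge consider
\[\Phi(x,y):=z(x)-u_2(y)-p(x-y)-\frac{(x-y)^2}{2\rho}-\zeta(x)-\zeta(y),\]
where $|p|\le L$ and either $\zeta=0$ or $\zeta(x)=3L^2\rho\,x(2x-l_j)/l_j^2$. Note that $\zeta\ge-\frac38L^2\rho$.

A maximum of $\Phi$ larger than $2L^2\rho$ is not attained in the interior. Indeed, at such a point we would have $z(x)\ge u_2(y)$, $|x-y|\le C\rho$, $|\pd z(x)-\pd u_2(y)|\le C\rho$ and $\e_1\pd^2z(x)-\e_2\pd^2u_2(y)\le C\rho$. The equations would give $K\le C$, with $C$ independent of $K$.

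Suppose that $M:=\max_i(z-u_2)(v_i)>2L^2\rho$. Then $M$ is attained at a transition vertex $v_i$. Choose $j$ and $p$ with $\pd_jz(v_i)\ge p\ge\pd_ju_2(v_i)$, and take the second choice of $\zeta$. We have $\max\Phi\ge M$. Since $\zeta'(0)<0$, the maximum is not attained where $x=0$ or $y=0$. Where $x=l_j$ or $y=l_j$, we have $\Phi\le M+(2-3+\frac38)L^2\rho<M$. This contradiction shows that $M\le2L^2\rho$. Taking now $p=0$ and $\zeta=0$, we get $z-u_2\le3L^2\rho$ on every edge. Finally exchange $u_1$ and $u_2$.
\end{proof}

\subsection{Example: the exponent $1/3$ is optimal}
Let $\G$ consist of two edges of length $5$ with a common vertex $O$, parametrized by the distance from $O$. Let $T=1$, $I_B=\emptyset$ and $\beta_{ij}=1$. Thus $\G$ is an interval with Neumann conditions at its ends, and the Kirchhoff condition says that $u_\e$ is differentiable at $O$. Let $u_\e$ be given by Proposition \ref{P:ex}, and let $u$ be its limit.

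\begin{Theorem}\label{T:sharp}
There is a class of data $(H^1,H^2,u_0)$, with $H^j=H^j(p)$ coercive and $3$-Lipschitz and $u_0$ $\frac32$-Lipschitz, on which \eqref{Lip} holds with a single constant $L$, and which has the following properties.
\begin{itemize}
\item[(i)] For every small $\e$, the class contains data with $\|u_\e-u\|\ge\e^{1/3}/500$.
\item[(ii)] If $\omega(\e)>0$ tends to $0$ as $\e\to0$, the class contains data, independent of $\e$, with
\[\limsup_{\e\to0}\frac{\|u_\e-u\|}{\omega(\e)\,\e^{1/3}}=+\infty.\]
\end{itemize}
\end{Theorem}

The construction superposes rescaled copies of one model. For $\d>0$ put $\theta(t):=t/\d+\pi/3$ and $\phi(t):=\d\big(\frac12-\cos\theta(t)\big)$. The model Hamiltonians are
\[F^1(p):=\frac\d{20}\Big(p-\frac32\Big)^+,\qquad F^2(p):=-p+2(p-1)^+-2(p+1)^-.\]
The model datum is $f_\d(x):=\frac32x$ on $e_1$ and $f_\d(x):=\phi(x)$ on $e_2$. The next lemma is proved in Appendix \ref{app}.

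\begin{Lemma}\label{L:model}
For every $C_1$ there is $\d_0>0$ such that the following holds for $\d\le\d_0$. Let $H^j(p)$ be $3$-Lipschitz, with $|H^j-F^j|\le C_1\d^2$ on $[-5,5]$. For $0<\nu\le\d^3$, let $z_\nu$ be a regular solution of the equations on $e_1,e_2$ with viscosity $\nu$, which satisfies the Kirchhoff condition at $O$ and
\[\|z_\nu\|\le\d^{-3},\qquad\|z_\nu(0,\cdot)-f_\d\|\le C_1\d^2.\]
Then $z_{\d^3}(1,O)-\limsup_{\nu\to0}z_\nu(1,O)\ge\d/500$.
\end{Lemma}

\begin{proof}[Proof of Theorem \ref{T:sharp}]
On $[-5,5]$ let $B^1(p):=(p-\frac32)^+$ and $B^2(p):=F^2(p)+p$. Extend these functions continuously, by $0$ for $|p|\ge10$ and affinely in between. They vanish on $[-1,1]$, are $2$-Lipschitz and are bounded by $8$. Consider sequences with
\[\lambda_1=1,\qquad0<\d_n\le\min\{\lambda_n,1/4\},\qquad\lambda_{n+1}=\d_n^2\lambda_n.\]
Our class consists of the data
\begin{align*}
H^1(p)&:=(|p|-10)^++\sum_n\frac{\d_n}{20}\lambda_nB^1(p/\lambda_n),\\
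H^2(p)&:=2(|p|-10)^+-p+\sum_n\lambda_nB^2(p/\lambda_n),\\
u_0(O)&:=0,\qquad\pd u_0(x):=\lambda_n\,\pd f_{\d_n}(x/\lambda_n)\quad\text{for }5\lambda_{n+1}<x<5\lambda_n.
\end{align*}
The $n$-th terms of the sums are supported in the disjoint sets $\lambda_n\le|p|\le10\lambda_n$. Hence $H^j$ is $3$-Lipschitz, $H^j(0)=0$ and $H^j(p)\ge|p|-C$. So the constant $L$ of Proposition \ref{P:ex} does not depend on the sequences.

Fix $n$ and, for $\nu\le\d_n^3$, set $z_\nu(t,x):=\lambda_n^{-2}u_{\lambda_n\nu}(\lambda_nt,\lambda_nx)$. This function solves the equations with viscosity $\nu$ and Hamiltonians $\lambda_n^{-1}H^j(\lambda_np)$. On $[-5,5]$ the terms with index less than $n$ vanish, so these Hamiltonians differ from the model ones, with $\d=\d_n$, by at most $8\d_n^2$. Moreover
\[\|z_\nu(0,\cdot)-f_{\d_n}\|\le15\d_n^2+L\nu/\lambda_n\le(15+L)\d_n^2,\qquad\|z_\nu\|\le L\d_n^{-2}.\]
Thus Lemma \ref{L:model} applies when $\d_n$ is below an absolute constant. For $\e_n:=\lambda_n\d_n^3$ it gives
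\[\|u_{\e_n}-u\|\ge\frac{\lambda_n^2\d_n}{500}=\frac{\lambda_n^{5/3}\e_n^{1/3}}{500}.\]
For (i), take $n=1$ and $\d_1=\e^{1/3}$. For (ii), note that $\lambda_n$ depends only on $\d_1,\dots,\d_{n-1}$, and choose $\d_n$ so small that $\omega(\e_n)\le\lambda_n^{5/3}/n$.
\end{proof}

\begin{Remark}
Lemma \ref{L:model} assumes no condition at the outer ends, so the example also works on two half-lines. It does use the nonconvexity of $H^2$. We do not determine the optimal rate in the smaller class of convex autonomous Hamiltonians.
\end{Remark}

\appendix
\section{Appendix}\label{app}
\begin{proof}[Proof of Lemma \ref{L:rearr}]
For a probability measure $\pi$ on $[-3,T]^2$ and $k\in\R$, set
\[U_\pi(k):=\int|\tau-k|\,d\pi,\qquad U(k):=\frac1{2\d}\int_{-\d}^\d|y-k|\,dy.\]
These are the one-dimensional potentials which characterize the convex order (cf.\ \cite{cw}). Let $\mathcal P$ be the set of all $\pi$ with $U_\pi\le U$. It is weakly compact and contains the Dirac masses on the diagonal. Taking $k=\pm\d$, we see that $|\tau|\le\d$ on the support of each $\pi\in\mathcal P$.

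We recall a classical fact \cite[Section 2.2]{v}. The monotone rearrangement $\pi^*$ of $\pi$ is the measure which has the same marginals as $\pi$ and satisfies
\begin{equation}\label{mono}
\pi^*(t>t',\,s>s')=\min\{\pi(t>t'),\pi(s>s')\}\qquad\text{for all }t',s'.
\end{equation}
Among measures with these marginals, it minimizes the integral of every convex function of $t-s$. Hence $U_{\pi^*}\le U_\pi$. Since $w$ has separated variables, $\int w\,d\pi^*=\int w\,d\pi$.

Let $K:=200D/\d$. We maximize
\[\int w\,d\pi-K(t_0+s_0)\]
over all $(t_0,s_0)\in[-3,T]^2$ and all $\pi\in\mathcal P$ supported in $\mathcal R:=[-3,t_0]\times[-3,s_0]$. By compactness there is a maximizer $(\pi_0,t_0,s_0)$, and we may take $\pi_0=\pi_0^*$. The numbers $t_0,s_0$ are the largest points in the supports of the marginals, so $\tau_0:=t_0-s_0\in[-\d,\d]$.

It is enough to show that $\min\{t_0,s_0\}\le2\d$. Indeed, then $t_0,s_0\le3\d$, and comparison with the Dirac mass at $(t,t)$ gives
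\[w(t,t)-2Kt\le\max_{t',s'\le3\d}w(t',s')+6K,\]
which implies the statement. So assume $t_0,s_0>2\d$. By maximality, for $0<h\le\d$ and $\pi\in\mathcal P$ supported in $\mathcal R$,
\begin{equation}\label{max}
\min\{\pi(t>t_0-h),\,\pi(s>s_0-h)\}=0\ \Longrightarrow\ \int w\,d\pi\le\int w\,d\pi_0-Kh.
\end{equation}
We shall construct a measure which violates \eqref{max}.

\emph{Step 1: choice of the scale.} By \eqref{mono}, the nondecreasing function
\[m(h):=\pi_0(t>t_0-2h,\ s>s_0-2h)\]
is the smaller of the masses of the two half-planes $\{t>t_0-2h\}$ and $\{s>s_0-2h\}$. Suppose that $m(h)<16h/\d$ for all $h>0$. Translate by $(-2h,-2h)$ the part of $\pi_0$ which lies in the lighter half-plane. This empties the half-plane, leaves $U_{\pi_0}$ unchanged, and changes $\int w\,d\pi_0$ by $O(h\,m(h))=O(h^2)$. For small $h$ this contradicts \eqref{max}.

Hence $h:=\sup\{h'>0:m(h')\ge16h'/\d\}$ belongs to $(0,\d/16]$, and by monotonicity
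\[m:=m(h)=16h/\d.\]
The rest of the argument is symmetric in $t$ and $s$, so we assume $m=\pi_0(s>s_0-2h)$.

\emph{Step 2: the constraint is slack near $\tau_0$.} Let $A:=[\tau_0-2h,\tau_0+2h]$, so that $\pi_0(\tau\in A)\ge m$. For $k\in A$ and $R:=16h=m\d$ we have
\[U_{\pi_0}(k+R)+U_{\pi_0}(k-R)-2U_{\pi_0}(k)=2\int(R-|\tau-k|)^+d\pi_0\ge24mh.\]
Since $U''\le1/\d$, the same second difference of $U$ is at most $R^2/\d=16mh$. Using $U_{\pi_0}\le U$ at $k\pm R$, we obtain
\begin{equation}\label{room}
U_{\pi_0}\le U-4mh\qquad\text{on }A.
\end{equation}

\emph{Step 3: emptying the corner.} Define
\[\mu(\pi):=\frac2h\int(s-s_0+2h)^+\,d(\pi_0-\pi).\]
For every probability measure $\pi$ we have $\mu(\pi)\le4m$. Let $\mathcal P'$ be the set of probability measures $\pi$ on $\mathcal R$ such that
\[U_\pi\le U_{\pi_0}+\mu(\pi)h\mathbf 1_A,\qquad\int w\,d\pi\ge\int w\,d\pi_0-2D\mu(\pi).\]
This set is compact, contains $\pi_0$ and is stable under rearrangement. By \eqref{room} it is contained in $\mathcal P$. Let $\pi_1=\pi_1^*$ maximize $\mu$ on $\mathcal P'$. We claim that $\pi_1$ gives no mass to $\Sigma:=\{t>t_0-h,\ s>s_0-h\}$.

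Otherwise, choose $P\in\Sigma$ in the support of $\pi_1$. Then $P\in(\d,T]^2$ and $|\tau(P)|\le\d$, so the hypothesis provides a measure $\kappa$ for $P$ and $h$. Take a small neighborhood of $P$ contained in $\Sigma$, and let $\iota>0$ be its mass. Replace each point $P'$ of this neighborhood by the translate of $\kappa$ by $P'-P$. We obtain a probability measure $\pi_2$ on $\mathcal R$. If the neighborhood is small enough, then
\[\int w\,d\pi_2\ge\int w\,d\pi_1-2D\iota.\]
Each value $\tau(P')\in(\tau_0-h,\tau_0+h)$ has been spread by at most $h$ with no change of mean. For $k\notin A$ the function $|\cdot-k|$ is affine on $A$. Therefore
\[U_{\pi_2}\le U_{\pi_1}+\iota h\mathbf 1_A.\]
Finally, write the points in the support of $\kappa$ as $P-(\Delta t,\Delta s)$. We have $\Delta t,\Delta s\ge0$ and $\max\{\Delta t,\Delta s\}\ge h$, whence
\[\min\{\Delta s,h\}\ge h-(\Delta s-\Delta t)^-.\]
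Under $\kappa$, the variable $\Delta s-\Delta t$ has mean zero and is bounded by $h$. So $\int\min\{\Delta s,h\}\,d\kappa\ge h/2$. For a point of $\Sigma$, lowering $s$ by $\Delta s$ lowers $(s-s_0+2h)^+$ by at least $\min\{\Delta s,h\}$. Thus
\[\mu(\pi_2)\ge\mu(\pi_1)+\iota.\]
These inequalities show that $\pi_2\in\mathcal P'$, and they contradict the choice of $\pi_1$. The claim is proved.

By the claim and \eqref{mono}, implication \eqref{max} applies to $\pi_1$. It gives
\[200Dh/\d=Kh\le2D\mu(\pi_1)\le8Dm=128Dh/\d,\]
which is absurd.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:model}]
Throughout, $\d$ is small, $\rho:=\d^{3/2}$, and $C$ depends only on $C_1$. Note that $\phi(0)=0$, $|\phi'|\le1$ and $|\phi''|\le1/\d$. The barriers built below have slopes in $[-5,5]$, so replacing $F^j$ by $H^j$ costs at most $C_1\d^2$.

\emph{Step 1: barriers on $e_2$.} Fix a concave $\xi\in C^2(\R)$ with $\xi(y)=y$ for $y\le-1$ and $\xi(y)=0$ for $y\ge1$. Then $0\le\xi'\le1$ and $\xi(y)\le\min\{y,0\}$. For a smooth function $g(t)$ with $|g'|\le1/4$, define
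\[Y:=\phi(t+x)+\rho\,\xi\Big(\frac{g(t)+\frac74x-\phi(t+x)}\rho\Big),\qquad Z[g,\phi]:=\max\Big\{g(t)-\frac94x,\ Y\Big\}.\]
The vector $(\pd_tY,\pd Y)$ is a convex combination of $(\phi',\phi')$ and $(g',\frac74)$. We have $F^2(\phi')=-\phi'$ and $F^2(\frac74)=F^2(-\frac94)=-\frac14$, and $F^2$ is convex on $[-1,\frac74]$. Hence both functions in the maximum satisfy $\pd_tz+F^2(\pd z)\le0$, and their second derivatives in $x$ are bounded by $C/\rho$. Moreover $Z=Z[g,\phi]$ satisfies
\begin{equation}\label{clock}
\begin{gathered}
Z(t,0)=g(t),\qquad Z(0,x)\le\phi(x)+|g(0)|,\qquad\pd Z(t,0)\ge-\tfrac94,\\
\pd Z(t,0)\ge\tfrac74\quad\text{if }\phi(t)\ge g(t)+\rho.
\end{gathered}
\end{equation}
Since $F^2$ is odd, $-Z[-g,-\phi]$ has the symmetric properties.

To handle the outer ends we use $W:=4\d^{-3}\cosh(x/\nu)\,e^{(4t-5)/\nu}$ on both edges. It satisfies $\pd_tW\ge3|\pd W|+\nu\pd^2W$, $\pd W(t,0)=0$ and $W(t,5)\ge2\d^{-3}$, while $W(1,0)=4\d^{-3}e^{-1/\nu}$.

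\emph{Step 2: a lower bound for $\nu=\d^3$.} Let $q:=1/(\sqrt2\,\d^2)$. On $e_1$ set $\underline z:=\psi+\chi$, where
\[\psi(t,x):=-3\,\mathrm{Re}\,\frac{e^{i\theta(t)-(1+i)qx}}{(1+i)q},\qquad\chi(x):=\frac32x-\frac{1-e^{-qx}}{4q}.\]
Then $\pd_t\psi=\nu\pd^2\psi$, $|\psi|\le3\d^2$, $|\pd_t\psi|\le3\d$ and $\pd\psi=3e^{-qx}\cos(\theta-qx)$. Since $\chi'\le\frac32$,
\[F^1(\pd\underline z)\le\frac{3\d}{20}e^{-qx}\le\frac\d{4\sqrt2}e^{-qx}=\nu\chi''.\]
So $\underline z$ is a subsolution on $e_1$ for $F^1$, and $\pd_1\underline z(t,O)=\frac54+3\cos\theta(t)$. On $e_2$ set $\underline z:=Z[g,\phi]$ with $g:=\psi(\cdot,0)$.

We check the Kirchhoff inequality by means of \eqref{clock}. If $\cos\theta\ge\frac13$, the sum of the two slopes at $O$ is at least $\frac94-\frac94=0$. Otherwise $\phi\ge\d/6\ge g+\rho$, and the sum is at least $-\frac74+\frac74=0$.

Also $\underline z(0,\cdot)\le f_\d+3\d^2$ and $\nu/\rho=\d^{3/2}$. We apply Lemma \ref{L:comp}, with the outer ends as boundary vertices, to $\underline z-C\d^{3/2}(1+t)-W$ and $z_\nu$. It gives
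\begin{equation}\label{low}
z_{\d^3}(1,O)\ge-C\d^{3/2}.
\end{equation}

\emph{Step 3: an upper bound as $\nu\to0$.} Choose a smooth function $b(t)$ with values in $[-\frac94,\frac74]$, equal to $-\frac94$ where $\cos\theta\le\frac23$ and to $\frac74$ where $\cos\theta\ge\frac34$. Let $G(t):=-\int_0^tF^1(b(s))\,ds$. We have $0\le F^1(b)\le F^1(\frac74)=\d/80$. Since $\arccos\frac34>\pi/5$, for small $\d$ the set $\{t\in[0,1]:\cos\theta\ge\frac34\}$ has measure at least $\frac15$. Hence $G\ge-\d/80$ and $G(1)\le-\d/400$. On $e_1$ set
\[\overline z:=G(t)+\frac74x+\sqrt\nu\,\Big(\frac74-b(t)\Big)e^{-x/\sqrt\nu}.\]
Then $b(t)\le\pd\overline z\le\frac74$ and $\pd_1\overline z(t,O)=b(t)$. As $F^1$ is nondecreasing,
\[\pd_t\overline z-\nu\pd^2\overline z+F^1(\pd\overline z)\ge-o(1)\qquad\text{as }\nu\to0,\text{ for fixed }\d.\]
For small $\nu$ the function $g:=\overline z(\cdot,0)$ satisfies $|g'|\le\frac14$ and $g\ge-\d/80$. On $e_2$ set $\overline z:=-Z[-g,-\phi]$.

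If $\cos\theta\le\frac23$, the sum of the slopes at $O$ is at most $-\frac94+\frac94=0$. Otherwise $\phi\le-\d/6\le g-\rho$, and the sum is at most $\frac74-\frac74=0$. Also $\overline z(0,\cdot)\ge f_\d-o(1)$. Lemma \ref{L:comp}, applied to $z_\nu$ and $\overline z+(C_1\d^2+o(1))(1+t)+W$, gives
\[\limsup_{\nu\to0}z_\nu(1,O)\le-\d/400+2C_1\d^2.\]
Together with \eqref{low}, this proves the lemma.
\end{proof}

\end{document}
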